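\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{setup}[thm]{Set-up}

\begin{document}

\title[A short proof of the gap theorem on surfaces]{A short proof of the gap theorem\\ for log Calabi--Yau surfaces}
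\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of J.~Liu and V.~V.~Shokurov: if $(X,bS)$ is a klt log Calabi--Yau surface pair and $S\neq0$ is an effective Weil divisor, then $b=\frac{12}{13}$ or $b\le\frac{10}{11}$. The proof rests on Riemann--Roch, two vanishing theorems, and an elementary multiplicity estimate. It needs neither a computer nor a classification of log del Pezzo surfaces. We also recover the two gaps of $\Rr$-complementary thresholds of surfaces and the uniqueness of the extremal pair of Picard number one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\Cc$, and all surfaces are normal and projective.

\medskip

\noindent\textbf{The gap theorem}. A pair $(X,B)$ is \emph{log Calabi--Yau} if $K_X+B\equiv0$. Alexeev and W.~Liu \cite{AL19} asked how close to $1$ the coefficient $b<1$ of a log Calabi--Yau surface pair $(X,bS)$ can be. J.~Liu and Shokurov determined the two largest values. The purpose of this paper is to give a simpler proof of their result.

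\begin{thm}[{\cite[Theorem 1.1]{LS23}}]\label{thm: gap}
Let $S\neq 0$ be an effective Weil divisor on a surface $X$, and let $b>\frac{10}{11}$ be a real number. If $(X,bS)$ is klt and $K_X+bS\equiv0$, then $b=\frac{12}{13}$.
\end{thm}

Both numbers are sharp. The value $\frac{10}{11}$ occurs in \cite[Table, Case 10]{Abe97}, and $\frac{12}{13}$ occurs in the following example of Koll\'ar.

\begin{ex}[{\cite[40]{Kol13}}]\label{ex: 345}
Let $X_0=\Pp(3,4,5)$ and $S_0=(x^3y+y^2z+z^2x=0)$. The curve $S_0$ is quasi-smooth of degree $13$, and $-K_{X_0}$ has degree $12$. So $(X_0,\frac{12}{13}S_0)$ is klt and log Calabi--Yau.
\end{ex}

\noindent\textbf{$\Rr$-complementary thresholds and the extremal pair}. An \emph{$\Rr$-complement} of $(X,\Delta)$ is an lc pair $(X,\Delta^+)$ with $\Delta^+\ge\Delta$ and $K_X+\Delta^+\sim_\Rr0$. With little extra work, our argument gives two companion results of \cite{LS23}. Neither is used in the proof of Theorem~\ref{thm: gap}.

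\begin{thm}[{\cite[Theorem 1.3]{LS23}}]\label{thm: rct}
Let $X$ be a surface such that $(X,0)$ has an $\Rr$-complement, and let $S\ne0$ be an effective Weil divisor on $X$. If
$$b:=\sup\{t\ge0\mid (X,tS)\text{ has an $\Rr$-complement}\}$$
is larger than $\frac{10}{11}$, then $b\in\{\frac{12}{13},1\}$.
\end{thm}

\begin{thm}[{cf. \cite[Theorem 3.1(3.a)]{LS23}}]\label{thm: unique}
If $\rho(X)=1$ in Theorem~\ref{thm: gap}, then $(X,S)$ is isomorphic to the pair $(X_0,S_0)$ of Example~\ref{ex: 345}.
\end{thm}

\noindent\textbf{Earlier work}. The only earlier proof of Theorem~\ref{thm: gap} that we know is the original one. It starts from the classifications of exceptional complements by Shokurov \cite[Section 5]{Sho00} and Abe \cite{Abe97}, the orbifold Bogomolov bound \cite{KM99}, and Belousov's bound on the number of singular points \cite{Bel09}. It lists $39$ germs along $S$ and more than $160$ germs away from $S$, searches their combinations by computer, and examines the $13$ surviving cases one at a time. The recent work of He and Shokurov \cite{HS26} on other coefficient sets is computer-assisted as well. From \cite{LS23} we keep only the standard opening reductions, Lemmas~\ref{lem: node} and~\ref{lem: rank one}, and we prove both.

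Several of our tools have precedents. Playing vanishing against a singular Riemann--Roch formula is the method of baskets of Reid \cite{Rei87} and Chen--Chen \cite{CC08}; Bie \cite{Bie26} uses vanishing at consecutive integers in this way to bound pseudo-effective thresholds on surfaces. Equations in floor functions give the gap $\frac1{13}$ for threefold minimal log discrepancies in \cite{LX19}. The particular system in Lemma~\ref{lem: floor} also appears, with the same kind of elementary analysis, in the work \cite{Fol26} on foliated surfaces, and we claim no novelty for that lemma. Finally, the use of Bogomolov--Sommese vanishing to kill $H^2$ of a tangent sheaf is familiar from \cite[Proposition 3.1]{HP10}, and Euler characteristics of logarithmic tangent sheaves are studied in \cite{FZ94}. The steps that let these tools replace the classification are Propositions~\ref{prop: adjoint} and~\ref{prop: du val}.

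\medskip

\noindent\textit{Sketch of the proof of Theorem~\ref{thm: gap}}. We may assume that $\rho(X)=1$. Then $L:=K_X+S$ is ample, and $b>\frac{10}{11}$ says that $-(K_X+10L)$ is ample. Hence $\chi(K_X+nL)=0$ for $1\le n\le10$. In Section~\ref{sec: setup} we show that $|L|=\emptyset$ by following one chain of blow-ups. In Section~\ref{sec: control} a single Euler characteristic shows that $S\cong\Pp^1$ and that $X\setminus S$ has only Du Val singularities. So only the points of $S$ contribute to Riemann--Roch. In Section~\ref{sec: boundary} we attach fractions $\theta_i$ to these points, and the vanishing becomes
$$\sum_i\lfloor n\theta_i\rfloor=2n-1\qquad(2\le n\le10).$$
This forces three of the $\theta_i$ to be close to $\frac35,\frac23,\frac34$ and the others to be small. In Section~\ref{sec: proofs}, two more evaluations of Riemann--Roch show that $13K_X+12S$ is effective and then that it is numerically trivial.

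\section{Preliminaries}

Our terminology is that of \cite{KM98}. We write $\chi(A)$ and $h^0(A)$ for $\chi(X,\Oo_X(A))$ and $h^0(X,\Oo_X(A))$, and $e(\cdot)$ for the topological Euler number.

\begin{nota}
Let $X$ be a klt surface. It is $\Qq$-factorial, and near a point $x$ it is analytically $\Cc^2/G_x$ for a finite group $G_x\subset\mathrm{GL}_2(\Cc)$ acting freely outside the origin. We call $\Cc^2$ the \emph{chart} at $x$. For $g\in G_x$, the numbers $\det g$ and $\det(1-g)$ refer to the action on the cotangent space at the origin. A singular point $x$ is Du Val if and only if $\det g=1$ for all $g\in G_x$.

Near $x$, a reflexive sheaf $\mathcal F$ is the sheaf of invariant sections of an equivariant vector bundle on the chart. We write $\mathcal F(x)$ for the fiber of this bundle at the origin. If $\mathcal F=\Oo_X(A)$ for a Weil divisor $A$, then $G_x$ acts on $\mathcal F(x)$ by a character $\psi_A$. For instance, $\psi_{K_X}=\det$. For a reduced divisor $S$, we write $\Omega^{[1]}_X(\log S)$ for the reflexive sheaf of logarithmic $1$-forms.
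\end{nota}

\begin{lem}\label{lem: node}
Let $S$ be an effective Weil divisor on a klt surface $X$. Suppose that $(X,tS)$ is lc for some $t>\frac56$. Then $S$ is reduced, its preimage in every chart has at worst nodes, and $(X,S)$ is lc.
\end{lem}

\begin{proof}
Log canonicity can be tested on the charts \cite[Proposition 5.20]{KM98}. A plane curve germ with lc threshold $>\frac56$ is reduced and has multiplicity at most $2$. If it is singular, then it has an equation $w^2=u^k$ with $k\ge2$. Its threshold is then $\frac12+\frac1k$, so $k=2$.
\end{proof}

Apart from basic surface theory and the minimal model program, the proof of Theorem~\ref{thm: gap} uses only the following general results.

\begin{thm}[Riemann--Roch and Gauss--Bonnet]\label{thm: RR}
Let $X$ be a klt surface, with Chern classes taken in the orbifold sense.
\begin{enumerate}
\item \textup{(\cite{Kaw79}, \cite{Bla96})} For every reflexive sheaf $\mathcal F$,
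$$\chi(X,\mathcal F)=\int_X\ch(\mathcal F)\td(X)+\sum_{x\in X}\frac1{|G_x|}\sum_{1\ne g\in G_x}\frac{\tr(g\mid\mathcal F(x))}{\det(1-g)}.$$
For $\mathcal F=\Oo_X(A)$, the integral is $\frac12A\cdot(A-K_X)$ plus a constant independent of $A$.
\item \textup{(\cite[Chapter 10]{Kol92})} If $S$ is a reduced divisor whose preimage in every chart has at worst nodes, then
$$c_2\big(\Omega^{[1]}_X(\log S)\big)=e(X\setminus S)-\sum_{x\notin S}\Big(1-\frac1{|G_x|}\Big).$$
\end{enumerate}
\end{thm}

\begin{thm}[Vanishing]\label{thm: vanishing}
Let $A$ be an ample Weil divisor on a klt surface $X$.
\begin{enumerate}
\item \textup{(Kawamata--Viehweg, \cite[Theorem 2.70]{KM98})} For $i>0$, the dual spaces $H^i(X,K_X+A)$ and $H^{2-i}(X,-A)$ vanish.
\item \textup{(Bogomolov--Sommese, \cite[Theorem 7.2]{GKKP11})} If $S$ is reduced and $(X,S)$ is lc, then $\Hom(\Oo_X(A),\Omega^{[1]}_X(\log S))=0$.
\end{enumerate}
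\end{thm}

\section{Set-up and reductions}\label{sec: setup}

\subsection{Reduction to Picard number one}

\begin{setup}\label{setup}
We fix the following data.
\begin{enumerate}
\item $X$ is a surface with $\rho(X)=1$, and $S\ne0$ is an effective Weil divisor on $X$.
\item $(X,bS)$ is klt, $K_X+bS\equiv0$, and $\epsilon:=1-b\in(0,\frac1{11})$.
\item $L:=K_X+S$ and $U:=X\setminus S$.
\end{enumerate}
\end{setup}

\begin{lem}\label{lem: rank one}
It suffices to prove Theorem~\ref{thm: gap} under Set-up~\ref{setup}.
\end{lem}

\begin{proof}
As $K_X\equiv-bS$ is not pseudo-effective, a $K_X$-MMP ends with a Mori fiber space $X'\to Z$. Let $S'$ be the pushforward of $S$. The MMP is crepant for $K_X+bS\equiv0$, so $(X',bS')$ is klt and log Calabi--Yau. In particular $S'\neq0$. If $Z$ were a curve with general fiber $F$, then $b\,(S'\cdot F)=2$, which is impossible for $\frac23<b<1$. So $\rho(X')=1$.
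\end{proof}

Under Set-up~\ref{setup}, Lemma~\ref{lem: node} applies to $(X,S)$. The divisors $S$, $L\equiv\epsilon S$ and $-K_X\equiv(\frac1\epsilon-1)L$ are ample. Thus $X$ is a klt del Pezzo surface of Picard number one, so it is rational and $e(X)=3$. Theorem~\ref{thm: vanishing}(1) and Serre duality give
\begin{equation}\label{eq: basic}
\chi(\Oo_X)=\chi(K_X)=1,\qquad \chi(K_X-L)=\chi(L)=h^0(L).
\end{equation}
Since $\frac1\epsilon-1>10$ and an anti-ample divisor has no sections, they also give
\begin{equation}\label{eq: window}
\chi(K_X+A)=0\quad\text{for every Weil divisor $A\equiv aL$ with }0<a\le10.
\end{equation}

\subsection{Reduction to a rational boundary}

We now show that $|L|=\emptyset$. This follows from a statement about smooth surfaces.

\begin{prop}\label{prop: adjoint}
Let $(Y,B)$ be a klt log Calabi--Yau pair with $Y$ a smooth rational surface. Let $D$ be a reduced divisor such that $B\ge bD$ for some $b\in(\frac{10}{11},1)$. If $|K_Y+D|\neq\emptyset$, then $K_Y+D\sim0$.
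\end{prop}

\begin{proof}
Put $\epsilon=1-b$ and write $B=bD+\epsilon T$. Then $T\ge0$, every component of $D$ has coefficient $<1$ in $T$, and
\begin{equation}\label{eq: DT}
b(K_Y+D)+\epsilon(K_Y+T)\equiv0.
\end{equation}
By Lemma~\ref{lem: node}, $D$ has at worst nodes. The hypotheses survive the contraction of a $(-1)$-curve, and we keep the letters $D,T$ for the pushforwards.

\medskip

\noindent\textbf{Step 1}. \emph{The proposition holds on $\Pp^2$ and on $\Ff_n$.}

On $\Pp^2$ we have $3\le\deg D\le\frac3b<4$. On $\Ff_n$, let $F$ be a fiber, $\sigma$ a section with $\sigma^2=-n$, and $\beta<1$ the coefficient of $\sigma$ in $B$. From $2\le D\cdot F\le\frac2b$ we get $D\cdot F=T\cdot F=2$, so $K_Y+D\sim jF$ for some $j\ge0$. Note that
$$(B-\beta\sigma)\cdot\sigma=2-n+\beta n\le2.$$
If $\sigma\subset D$, then $b(j+2)=b(D-\sigma)\cdot\sigma\le2$, so $j=0$. If $\sigma\not\subset D$, then $\beta\le\epsilon\,T\cdot F=2\epsilon$ and
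$$0\le bD\cdot\sigma=b(j+2-n)\le2-n+2\epsilon n.$$
This gives $n\le2$ and $bj\le\epsilon(n+2)\le4\epsilon<b$, so again $j=0$.

\medskip

\noindent\textbf{Step 2}. \emph{A minimal counterexample yields a point of multiplicity $>11$.}

Take a counterexample with $\rho(Y)$ minimal. By Step~1 it contains a $(-1)$-curve $E$. Let $Y\to V$ contract $E$ to a point $p$. By minimality $K_V+D\sim0$, so $K_V+T\equiv0$ and
$$K_Y+D\sim cE,\qquad c=1+\mult_ED-\mult_pD.$$
Since $Y$ is a counterexample, $c\ge1$. Hence $p$ is not a node of $D$. Moreover $|K_Y+D|=\{cE\}$, and as $E$ was arbitrary, \emph{$E$ is the only $(-1)$-curve on $Y$}. By \eqref{eq: DT},
$$(1+\mult_ET-\mult_pT)E\equiv K_Y+T\equiv-\frac{bc}\epsilon E.$$
Therefore
\begin{equation}\label{eq: eleven}
\mult_pT\ge1+\frac b\epsilon=\frac1\epsilon>11.
\end{equation}

\noindent\textbf{Step 3}. \emph{The chain of blow-ups leading to $p$.}

Choose a birational morphism $Y\to Z$, with $Z=\Pp^2$ if possible, and otherwise with $Z=\Ff_n$ and $n$ minimal. As $E$ is the only $(-1)$-curve, this morphism is a chain of blow-ups, each centered on the exceptional curve of the previous one, and the last of them is $Y\to V$. On every surface of the chain except $Y$ we have $K+D\sim0$ and $K+T\equiv0$. So for each center $o$ before $p$, the exceptional curve has coefficient $\mult_oD-1$ in $D$ and $\mult_oT-1$ in $T$. In particular $o\in D$, and the exceptional curve belongs to $D$ exactly when $o$ is a node.

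Let $p_0\in V_0$ be the first center that is not a node of $D$, and denote the later ones by $p_j\in V_j$, ending with $p_k=p\in V_k=V$. We claim that
\begin{itemize}
\item[(a)] $V_0=\Pp^2$, or
\item[(b)] $p_0$ lies on a smooth rational component of $D$ with negative self-intersection.
\end{itemize}
If $V_0\ne Z$, then the exceptional curve over the preceding node gives (b). Suppose that $V_0=Z=\Ff_n$. Then $n\ge2$, because $Y$ does not dominate $\Pp^2$. Also $p_0\in\sigma$, because otherwise an elementary transformation would lower $n$. A one-point blow-up of $\Ff_n$ has two $(-1)$-curves, so $k\ge1$ and $p_0\in D$. Now $D\cdot\sigma=2-n\le0$ forces $\sigma\subset D$, and (b) holds.

If $C$ is a component of $D$ on some $V_j$ and $\tau<1$ is its coefficient in $T$, then adjunction gives
\begin{equation}\label{eq: adj}
(T-\tau C)\cdot C=2-2p_a(C)+(1-\tau)C^2.
\end{equation}
It follows that $\mult_{p_0}T\le3$: in case (a) we have $\deg T=3$, and in case (b) we have $\mult_{p_0}T\le\tau+2$ by \eqref{eq: adj}. So $k\ge1$ by \eqref{eq: eleven}, and $p_0$ is a smooth point of $D$. Let $C$ be the component of $D$ through $p_0$. By induction, $p_0,\dots,p_{k-1}$ are smooth points of $D$ lying on the strict transforms of $C$.

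\medskip

\noindent\textbf{Step 4}. \emph{The multiplicity at $p$ is at most $11$.}

Let $E_j\subset V_j$ be the exceptional curve over $p_{j-1}$, let $t_j$ be its coefficient in $T$, and put $t_0=0$. Let $m_j$ be the multiplicity at $p_j$ of the strict transform of the divisor $T$ on $V_0$. Then $3\ge m_0\ge\dots\ge m_k$. As $C$ is smooth at $p_0$, a point $p_j$ with $j<k$ lies on no $E_i$ with $i<j$, and $p$ lies on no $E_i$ with $i<k-1$. Hence $t_{j+1}=t_j+m_j-1$ for $j<k$. In particular $t_j\le2j$ for $j\le k$, and
$$11<\mult_pT\le t_k+t_{k-1}+m_{k-1}=2t_k+1.$$
Thus $t_k>5$, and so $k\ge3$.

Suppose that $k\ge4$. Let $d$ be the self-intersection of $C$ on $V_0$. By (a) and (b), either $p_a(C)=1$ and $d=9$, or $p_a(C)=0$ and $d\le4$. Since $E_k$ meets $C$ on $V_k$, equation \eqref{eq: adj} gives
$$t_k\le2-2p_a(C)+(1-\tau)(d-k)\le5,$$
a contradiction.

So $k=3$. If $p\notin E_2$, then $\mult_pT=t_3+m_3\le9$. If $p\in E_2$, then $m_2+m_3\le m_1\le3$, because the strict transform of $T$ meets $E_2$ with total multiplicity $m_1$ on $V_2$. In that case
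$$\mult_pT=t_2+t_3+m_3=2t_2+m_2+m_3-1\le10.$$
Both cases contradict \eqref{eq: eleven}.
\end{proof}

\begin{cor}\label{cor: no section}
Under Set-up~\ref{setup}, $h^0(L)=0$.
\end{cor}

\begin{proof}
Let $f\colon Y\to X$ be the minimal resolution and write $K_Y+\Delta_t=f^*(K_X+tS)$. Then $\Delta_t\ge0$ for $t\ge0$. The divisor $D:=\lfloor\Delta_1\rfloor$ is reduced, and $\Delta_b=b\Delta_1+\epsilon\Delta_0\ge bD$. If $L\sim\Gamma\ge0$, then $K_Y+D=\lfloor f^*L\rfloor\sim\lfloor f^*\Gamma\rfloor\ge0$. Proposition~\ref{prop: adjoint}, applied to $(Y,\Delta_b)$, gives $K_Y+D\sim0$. Pushing forward gives $L\sim0$, but $L$ is ample.
\end{proof}

\section{Singularity control away from the boundary}\label{sec: control}

\begin{prop}\label{prop: du val}
Under Set-up~\ref{setup}, $S\cong\Pp^1$ and every singular point of $U$ is Du Val.
\end{prop}

\begin{proof}
Put $\Omega:=\Omega^{[1]}_X(\log S)$, and let $\mathcal E$ be the reflexive hull of $\Omega\otimes\Oo_X(K_X)$. The sheaf $\Omega$ has rank $2$ and determinant $\Oo_X(L)$. By Serre duality and Theorem~\ref{thm: vanishing}(2),
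\begin{align*}
H^0(X,\mathcal E)&=\Hom(\Oo_X(-K_X),\Omega)=0,\\
H^2(X,\mathcal E)^*&=\Hom(\Omega,\Oo_X)=\Hom(\Oo_X(L),\Omega)=0.
\end{align*}
So $\chi(X,\mathcal E)\le0$. By \eqref{eq: basic} and \eqref{eq: window},
$$N:=\chi(K_X)-\chi(X,\mathcal E)+\chi(K_X+L)\ge1.$$

We now compute $N$ by Theorem~\ref{thm: RR}(1). Since $1-\ch(\Omega)+\ch(\det\Omega)=c_2(\Omega)$, the three integrals contribute $c_2(\Omega)$. A point $x$ contributes
$$\frac1{|G_x|}\sum_{g\ne1}\det g\cdot\frac{\det(1-g\mid\Omega(x))}{\det(1-g)}.$$
If $x\in S$, let $h$ be a semi-invariant equation of the preimage of $S$ in the chart. Then $dh/h$ is a non-zero invariant vector of $\Omega(x)$, so the contribution is $0$. If $x\in U$, then the last fraction is $1$. So the contribution is $1-\frac1{|G_x|}$ when $\det$ is trivial on $G_x$, and $-\frac1{|G_x|}$ otherwise. By Theorem~\ref{thm: RR}(2),
$$N=e(U)-\nu,$$
where $\nu$ is the number of singular points of $U$ that are not Du Val.

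Finally, $H^1(\Oo_X)=H^2(\Oo_X)=0$, so $H^1(\Oo_S)\cong H^2(X,-S)\cong H^0(X,L)^*$. This vanishes by Corollary~\ref{cor: no section}. Hence the connected curve $S$ is a tree of smooth rational curves. If it has $m$ components, then $e(S)=m+1$ and $e(U)=2-m$. Therefore $2-m-\nu\ge1$, that is, $m=1$ and $\nu=0$.
\end{proof}

\section{Singularities on the boundary}\label{sec: boundary}

\begin{nota}\label{nota: theta}
Assume Set-up~\ref{setup}. By Lemma~\ref{lem: node}, a singular point $x$ of $X$ lying on $S$ is of one of two types.
\begin{itemize}
\item[(A)] The preimage of $S$ in the chart is smooth. Choose semi-invariant coordinates $u,w$ in which it is $(w=0)$. As the action is free outside the origin, $G_x$ is the group of $r$-th roots of unity $\zeta$, acting by $(u,w)\mapsto(\zeta^qu,\zeta w)$ with $0<q<r$ coprime. We attach to $x$ the fraction $\frac qr$.
\item[(D)] The preimage is a node $(uw=0)$. As $S$ is smooth by Proposition~\ref{prop: du val}, half of the elements of $G_x$ exchange the two branches. We attach to $x$ two copies of $\frac12$.
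\end{itemize}
Let $\theta_i=\frac{q_i}{r_i}$ be the resulting list of fractions. For a Weil divisor $A$, put
$$\delta(A):=\chi(K_X+A)-\chi(K_X+A-L).$$
\end{nota}

\begin{lem}\label{lem: delta}
With Notation~\ref{nota: theta}, the following hold for every integer $n$.
\begin{enumerate}
\item $\delta(nL)=1-2n+\sum_i\lfloor n\theta_i\rfloor$.
\item If there is no point of type \textup{(D)}, then $\delta(nL-S)=3-2n+\sum_i\big(\lfloor n\theta_i+\frac1{r_i}\rfloor-1\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A=nL-kS$. By Theorem~\ref{thm: RR}(1), $\delta(A)$ is the sum of a constant independent of $A$, the number $A\cdot L$, and the local terms
$$\frac1{|G_x|}\sum_{g\ne1}\frac{\det g\cdot\psi_A(g)\,\big(1-\psi_L(g)^{-1}\big)}{\det(1-g)}.$$
At a point of $U$ we have $\psi_L=\det=1$ by Proposition~\ref{prop: du val}, so the local term is $0$.

At a point of type (A), the line bundles of $L$ and $-S$ on the chart are generated by $du\wedge dw/w$ and $w$. So $\psi_L=\zeta^q$, and $\psi_A=\zeta^j$ with $j=nq+k$. The local term is
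$$s(j):=\frac1r\sum_{\zeta\ne1}\frac{\zeta^{q+1+j}(1-\zeta^{-q})}{(1-\zeta^q)(1-\zeta)}=\frac1r\sum_{\zeta\ne1}\frac{\zeta^j}{1-\zeta^{-1}}.$$
For $0<j<r$ we have $s(j)-s(j-1)=\frac1r\sum_{\zeta\ne1}\zeta^j=-\frac1r$. Hence $s(j)=s(0)-\{\frac jr\}$ for all $j$, where $\{\cdot\}$ is the fractional part.

At a point of type (D) we take $k=0$. The generator $du\wedge dw/(uw)$ shows that $\psi_L(g)=-1$ if $g$ exchanges the branches, and $\psi_L(g)=1$ otherwise. So only the exchanging elements contribute. Such an element has eigenvalues $\pm\lambda$, and its summand is $2(-1)^n\frac{\lambda^2}{\lambda^2-1}$. The summands of $g$ and $g^{-1}$ add up to $2(-1)^n$. Thus the local term is $\frac12(-1)^n=\frac12-2\{\frac n2\}$.

By \eqref{eq: basic}, \eqref{eq: window} and Corollary~\ref{cor: no section}, we have $\delta(0)=1$ and $\delta(L)=\delta(S)=-1$. The first value fixes the constant:
\begin{equation}\label{eq: delta}
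\delta(nL-kS)=1+nL^2-k\,L\cdot S-\sum_i\Big\{n\theta_i+\frac k{r_i}\Big\},
\end{equation}
provided that $k=0$ or that there is no point of type (D). Now $\delta(L)=-1$ gives
\begin{equation}\label{eq: volume}
L^2=\sum_i\theta_i-2.
\end{equation}
If there is no point of type (D), then $\delta(S)=-1$ gives $L\cdot S=\sum_i(1-\frac1{r_i})-2$. Substituting these into \eqref{eq: delta} proves (1) and (2).
\end{proof}

\begin{lem}[cf. \cite{Fol26}]\label{lem: floor}
Suppose that $\theta_1,\dots,\theta_l\in(0,1)$ satisfy
$$\sum_i\lfloor n\theta_i\rfloor=2n-1\qquad\text{for }2\le n\le10.$$
Then $l\ge3$ and, after reordering,
$$\tfrac35\le\theta_1<\tfrac58,\qquad\tfrac23\le\theta_2<\tfrac7{10},\qquad\tfrac34\le\theta_3<\tfrac79,\qquad\theta_i<\tfrac1{10}\ \text{ for }i\ge4.$$
\end{lem}

\begin{proof}
By the equation for $n=2$, exactly three of the numbers are at least $\frac12$. Call them $\theta_1\le\theta_2\le\theta_3$. The function $\lfloor6\theta\rfloor-\lfloor3\theta\rfloor-\lfloor2\theta\rfloor$ equals $0,1,2$ on $(0,\frac16)$, $[\frac16,\frac56)$, $[\frac56,1)$ respectively, and its values at the $\theta_i$ add up to $11-5-3=3$. So $\theta_3<\frac56$, and $\theta_i<\frac16$ for $i\ge4$.

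The equations for $n=3,4$ now give $\theta_1<\frac23\le\theta_2<\frac34\le\theta_3$, and the one for $n=5$ gives
\begin{equation}\label{eq: alternative}
\theta_1\ge\tfrac35\quad\text{or}\quad\theta_3\ge\tfrac45.
\end{equation}
So for $n=10$ the first three terms are at least $(6,6,7)$ or at least $(5,6,8)$. Both triples already add up to $19$. Hence $\theta_2<\frac7{10}$, and $\theta_i<\frac1{10}$ for $i\ge4$.

For $n=7$ we then have $\lfloor7\theta_2\rfloor=4$ and $\lfloor7\theta_3\rfloor=5$, so $\theta_1\ge\frac47$. For $n=8$ and $n=9$ the first three terms are at least $(4,5,6)$ and $(5,6,6)$, which already add up to $15$ and $17$. Hence $\theta_1<\frac58$ and $\theta_3<\frac79$. Finally, \eqref{eq: alternative} gives $\theta_1\ge\frac35$.
\end{proof}

\section{Proof of the main theorems}\label{sec: proofs}

\subsection{Proof of Theorem~\ref{thm: gap}}

\begin{proof}
By Lemma~\ref{lem: rank one} we may assume Set-up~\ref{setup}. By \eqref{eq: window}, $\delta(nL)=0$ for $2\le n\le10$. So by Lemma~\ref{lem: delta}(1), the fractions $\theta_i$ of Notation~\ref{nota: theta} satisfy Lemma~\ref{lem: floor}. None of them is $\frac12$, so there is no point of type (D).

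The lower bounds of Lemma~\ref{lem: floor} and Theorem~\ref{thm: vanishing}(1) give
$$h^0(K_X+12L)-h^0(K_X+11L)=\delta(12L)\ge1-24+(7+8+9)=1.$$
Thus $K_X+12L=13L-S$ has a non-zero section. We have $13L-S\equiv aL$ with $a=13-\frac1\epsilon$, and so $0\le a<2$.

Suppose that $a>0$. Then \eqref{eq: window} applies to both $13L-S$ and $14L-S$, so $\delta(14L-S)=0$. On the other hand, if $\theta_i<\frac cd$ for positive integers $c,d$ with $d\le14$, then $\theta_i\le\frac cd-\frac1{dr_i}$, and hence $14\theta_i+\frac1{r_i}\le\frac{14c}d$. Apply this to the upper bounds $\frac58,\frac7{10},\frac79,\frac1{10}$ of Lemma~\ref{lem: floor}. We find that $\lfloor14\theta_i+\frac1{r_i}\rfloor$ is at most $8,9,10$ for $i=1,2,3$, and at most $1$ for $i\ge4$. By Lemma~\ref{lem: delta}(2),
$$\delta(14L-S)\le3-28+(7+8+9)=-1,$$
a contradiction. Hence $a=0$, that is, $b=\frac{12}{13}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: rct}}

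The reduction to Theorem~\ref{thm: gap} is of a standard kind; compare \cite[Lemma 14]{Sho20} and \cite[Section 2]{HS26}. We use the MMP and abundance for dlt surface pairs with real coefficients \cite{Fuj12}.

\begin{proof}
Suppose that $\frac{10}{11}<b<1$. Take rational numbers $t,t'$ with $\frac{10}{11}<t<b<t'<1$. It suffices to show that $\frac{12}{13}\in[t,t']$.

Let $(Y,B)$ be a dlt modification of an $\Rr$-complement of $(X,tS)$. The divisor $S$ is reduced. Put $T=\lfloor B\rfloor$, let $R$ be the part of the strict transform of $S$ that is not contained in $T$, and put $\Delta=T+t'R$. Since $t'>b$, the pair $(Y,\Delta)$ has no $\Rr$-complement. For small $\eta>0$ the pair $(Y,B+\eta(B-\Delta))$ is dlt, and its log canonical divisor is $\Rr$-linearly equivalent to $-\eta(K_Y+\Delta)$. Run its MMP $g\colon Y\to Y'$, and let $B',T',R',\Delta'$ be the pushforwards. Then $Y'$ is klt, $(Y',B')$ is lc, and $B'\ge T'+tR'$. So $(Y',T'+R')$ is lc by Lemma~\ref{lem: node}.

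If $Y'$ is a minimal model, then $-(K_{Y'}+\Delta')$ is semi-ample, so the lc pair $(Y',\Delta')$ has an $\Rr$-complement. As $K_Y+\Delta\le g^*(K_{Y'}+\Delta')$, its crepant pullback is an $\Rr$-complement of $(Y,\Delta)$, a contradiction.

Hence we reach a Mori fiber space $Y'\to Z$. Over $Z$, the divisor $K_{Y'}+T'+t'R'$ is ample and $-(K_{Y'}+T'+tR')$ is nef. So $R'$ is ample over $Z$, and $K_{Y'}+T'+cR'\equiv_Z0$ for some $c\in[t,t')$. If $Z$ were a curve with general fiber $F$, then $c\,(R'\cdot F)\in\{1,2\}$, which is impossible for $\frac23<c<1$. So $\rho(Y')=1$, and $K_{Y'}+c'(T'+R')\equiv0$ for some $c'\in[c,1)$. The pair $(Y',c'(T'+R'))$ is klt, so $T'+R'$ is irreducible by Proposition~\ref{prop: du val}. Thus $T'=0$, and $c=c'=\frac{12}{13}$ by Theorem~\ref{thm: gap}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: unique}}

We use a K3 cover of degree $13$. For Example~\ref{ex: 345}, such a cover is described in \cite[Remark 1.8]{LS23}.

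\begin{proof}
By the proof of Theorem~\ref{thm: gap}, $K_X+12L=13L-S\sim0$. Let $W\to X$ be the cyclic cover defined by $S\sim13L$. Then $K_W\sim0$ and $H^1(\Oo_W)=\bigoplus_{j=0}^{12}H^1(X,-jL)=0$. The cover is \'etale over $U$, where $L$ is Cartier, and it is totally ramified over $S$. Over a point of type (A) it has a chart with coordinates $u,w^{1/13}$ of weights $q,-q$, which is an $A_{r-1}$ point. So the minimal resolution of $W$ is a K3 surface. Let $\mu$ be the number of exceptional curves on the minimal resolution of $U$. Then
$$24=13\big(e(U)+\mu\big)+e(S)+\sum_i(r_i-1)=15+13\mu+\sum_i(r_i-1).$$
Lemma~\ref{lem: floor} gives $r_1\ge5$, $r_2\ge3$ and $r_3\ge4$. Hence $X$ has exactly three singular points, with fractions $\frac35,\frac23,\frac34$, and $L^2=\frac1{60}$ by \eqref{eq: volume}. All of this also applies to $(X_0,S_0)$. So by Lemma~\ref{lem: delta}(1) and vanishing, the ring $R=\bigoplus_{n\ge0}H^0(X,nL)$ has the same Hilbert function as a polynomial ring with generators of degrees $3,4,5$.

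The divisor $L$ generates the three local class groups, whose orders are pairwise coprime. So every Weil divisor is a multiple of $L$ plus a Cartier divisor $M$. The Cartier divisor $M-60(M\cdot L)L$ is numerically trivial, hence trivial as $X$ is rational. Thus $L$ generates the class group of $X$. Since $R_1=R_2=0$, non-zero elements $x\in R_3$, $y\in R_4$, $z\in R_5$ define three distinct prime divisors.

The curves $(x=0)$ and $(y=0)$ both pass through the point of order $5$, where they are not Cartier. They meet there with multiplicity at least $\frac15=3L\cdot4L$, so they meet nowhere else. Likewise $(x=0)$ and $(z=0)$ meet only at the point of order $4$. So $x,y,z$ have no common zero, and they are algebraically independent because $L$ is ample. Comparing Hilbert functions gives $R=\Cc[x,y,z]$ and $X\cong\Pp(3,4,5)$.

The monomials of degree $13$ are $x^3y$, $y^2z$ and $z^2x$. All three occur in the equation of $S$, since $S$ is irreducible. Rescaling $x,y,z$ makes their coefficients equal to $1$.
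\end{proof}

\end{document}
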